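\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Eg}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Zt}{\Z/2\Z}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\ar}{\operatorname{area}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\M}{\mathcal M}

\title[Real loci are heavy]{Real loci of semipositive symplectic manifolds are heavy in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed symplectic manifold and $X$ the fixed point set of an anti-symplectic involution. Bai, Shelukhin, Wang and Xu have asked whether $X$ is heavy, or even superheavy, in characteristic two. We answer both questions for semipositive $M$, a class which contains all Calabi-Yau manifolds and all manifolds of dimension at most six. Every connected component of $X$ is heavy, while $X$ need not be superheavy. If the quantum homology of $M$ is semisimple in characteristic two, then $X$ is superheavy for some idempotent, and it is connected. The proof localizes a mod $2$ count of Floer cylinders to $X$, and does not use Lagrangian Floer homology.
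\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Entov and Polterovich showed in \cite{EP09} that Hamiltonian Floer theory detects a strong form of rigidity for subsets of a closed, connected symplectic manifold $(M^{2n},\omega)$. Floer theory attaches a \emph{spectral invariant} $c(a,H)\in\R$ to each Hamiltonian $H$ and each non-zero class $a$ in the quantum homology $QH(M)$. For a non-zero idempotent $e$ and a function $H\in C^\infty(M)$, put
\[
\zeta_e(H)=\lim_{N\to\infty}\frac{c(e,NH)}{N}.
\]
A closed set $Y\subset M$ is \emph{$e$-heavy} if $\zeta_e(H)\geq\min_YH$ for all $H$, and \emph{$e$-superheavy} if $\zeta_e(H)\leq\max_YH$ for all $H$. When $e$ is the unit $[M]$, we omit it. Heavy sets cannot be displaced by Hamiltonian isotopies, even after stabilization, and every $e$-heavy set meets every $e$-superheavy set.

Let $\sigma:M\to M$ be an anti-symplectic involution whose fixed point set $X$ is not empty. This Lagrangian submanifold is the \emph{real locus} of $M$. In the presence of a compatible torus action, Duistermaat \cite{Du} computed the mod $2$ cohomology of $X$, and Biss, Guillemin and Holm \cite{BGH} computed its equivariant cohomology. The authors of \cite{BGH} explain these results by a principle which has a parallel in our argument: a symmetry of order two makes the solutions of a gradient equation come in pairs, so that a count taken mod $2$ localizes to the fixed points.

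In Floer theory, this principle has usually been applied to holomorphic discs with boundary on $X$, in order to show that the Lagrangian Floer homology of $X$ is defined and non-zero; see \cite{Oh95,Fr,FOOO}. Each such result needs additional hypotheses. Since a monotone Lagrangian with non-zero Floer homology is heavy \cite{EP09,BC,LZ}, this approach gives heaviness for monotone real loci such as $\R P^n\subset\C P^n$. Recently Bai, Shelukhin, Wang and Xu \cite{BSWX} proved the Arnold-Givental conjecture by letting $\sigma$ act on Hamiltonian Floer theory instead. They ask whether $X$ is always heavy or superheavy over $\F_2$.

We will answer these questions when $M$ is \emph{semipositive}, that is, when no class $A\in\pi_2(M)$ has
\begin{equation}\label{eq:semipos}
\omega(A)>0\quad\mbox{and}\quad 3-n\leq c_1(A)<0.
\end{equation}
This is the class of manifolds on which Floer theory can be constructed by classical transversality. It contains the monotone manifolds, the manifolds with $c_1=0$, and all manifolds of dimension at most six. \emph{From now on $M$ is semipositive, and the ground field $\F$ has characteristic two.} The first of our four main theorems is the following.

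\begin{THM}\label{th:heavy}
Let $L$ be a connected component of $X$. For every Hamiltonian $H:S^1\times M\to\R$,
\[
c([M],H)\geq\int_0^1\min_LH_t\,dt.
\]
In particular, $L$ is heavy.
\end{THM}

No assumption is made on the topology, the Maslov class or the Floer homology of $L$.

The second theorem extends the estimate to other classes. Let $\Lambda$ be the Novikov field and $\nu$ its valuation. Write $*$ for the quantum product and $\cdot$ for the $\Lambda$-valued intersection pairing, and define
\begin{equation}\label{eq:Q}
Q(a)=(a*\sigma_*a)\cdot\pt\in\Lambda .
\end{equation}
Thus $Q(a)$ is the coefficient of $[M]$ in $a*\sigma_*a$, and $Q([M])=1$.

\begin{THM}\label{th:general}
Let $L$ be a connected component of $X$. If $Q(a)\neq0$, then for every $H$,
\[
c(a,H)\geq\int_0^1\min_LH_t\,dt-\tfrac12\,\nu(Q(a)).
\]
In particular, $L$ is $e$-heavy for every idempotent $e$ with $Q(e)\neq0$.
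\end{THM}

The idea of the proof is to compute $Q(a)$ by counting cylinders which pass through a point of $L$, with a Floer cycle at one end and its conjugate at the other. Reflecting the cylinder in its middle circle and applying $\sigma$ gives an involution on the solutions. A fixed solution maps the middle circle into $L$, and this forces its action to be large. Below that level of action the solutions cancel in pairs. We owe to \cite{BSWX} the idea of working with closed orbits rather than discs. They reverse the time variable of the orbits and pass to Tate cohomology. We reverse the other variable of the cylinder, and need only the ordinary Floer complex.

The condition $Q(e)\neq0$ does not depend on the component $L$. This has a topological consequence, which is our third theorem.

\begin{THM}\label{th:super}
Suppose that $e$ is an idempotent such that $e*QH(M)$ is a field and $Q(e)\neq0$. Then $X$ is connected and $e$-superheavy. Such an idempotent exists whenever $QH(M)$ is a product of fields.
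\end{THM}

The last of the main theorems shows that superheaviness fails in general, even when $M$ and $X$ are simply connected.

\begin{THM}\label{th:notsuper}
The Fermat quartic surface has an anti-symplectic involution whose real locus is a $2$-sphere that is not $e$-superheavy for any idempotent $e$.
\end{THM}

Section~\ref{se:floer} expresses $Q(a)$ as a count of cylinders, and Section~\ref{se:action} contains the estimate for the fixed solutions. In Section~\ref{se:spheres} we control the holomorphic spheres which can bubble off. Theorems~\ref{th:heavy} and \ref{th:general} are proved in Section~\ref{se:cancel}, and Theorems~\ref{th:super} and \ref{th:notsuper} in Section~\ref{se:super}. The final section gives an application to Hofer geometry.

We end this introduction with two comments on the hypotheses. First, characteristic two is essential. Wu \cite{Wu} found a torus in $\C P^2$ which is superheavy in characteristic zero and disjoint from $\R P^2$, so $\R P^2$ is not heavy in characteristic zero. Second, the question in \cite{BSWX} is asked for all closed symplectic manifolds. Without semipositivity, Floer theory over $\F_2$ requires virtual perturbations such as those of \cite{BX}. We do not treat that case, and heaviness there is not settled by this paper.

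\section{The Floer complex and its mirror image}\label{se:floer}

The goal of this section is to write $Q(a)$ in terms of the Floer complex. We begin by fixing conventions and stating the standard results that we need.

Choose any subgroup $\Gamma\subset\R$ containing $\omega(\pi_2(M))$. Let $\Lambda$ be the field of series $\sum a_iT^{\lambda_i}$ with $a_i\in\F$ and $\lambda_i\in\Gamma$, having finitely many terms below any given exponent. The valuation $\nu$ is the smallest exponent which occurs, and $\nu(0)=\infty$. We ignore gradings and set $QH(M)=H_*(M;\F)\otimes\Lambda$. This ring is commutative, since $\F$ has characteristic two. It satisfies $(a*b)\cdot b'=a\cdot(b*b')$, and the $\Lambda$-linear map $\sigma_*$ is an automorphism of it.

The Hamiltonian vector field $V_H$ is defined by $\iota_{V_H}\omega=-dH$. Given a path $J_s$ of $\omega$-compatible almost complex structures and a function $K:\R\times S^1\times M\to\R$, both independent of $s$ for $|s|\geq4$, we consider the equation
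\begin{equation}\label{eq:floer}
\partial_su+J_s(u)\bigl(\partial_tu-V_{K_{s,t}}(u)\bigr)=0,
\qquad u:\R\times S^1\to M .
\end{equation}
A \emph{solution} will always have finite energy $E(u)=\iint|\partial_su|^2$ and converge to contractible periodic orbits $x$ and $x'$ as $s\to-\infty$ and $s\to+\infty$. We write $\ind u$ for its Fredholm index. Fix a capping disc $\bar x$ for each orbit, and put
\[
\mathcal A_H(x)=\int_0^1H_t(x(t))\,dt-\int\bar x^*\omega,
\qquad
\ar(u)=\int\bar x^*\omega+\int u^*\omega-\int(\bar x')^*\omega .
\]
If $K$ equals $H$ at the negative end and $H'$ at the positive end, then
\begin{equation}\label{eq:energy}
E(u)=\mathcal A_H(x)-\mathcal A_{H'}(x')+\ar(u)+\iint(\partial_sK)(s,t,u(s,t))\,ds\,dt .
\end{equation}
When $K=H$ and $J_s=J$ do not depend on $s$, the solutions are the \emph{Floer trajectories} of $(H,J)$.

Hofer and Salamon \cite{HS} construct the Floer complex for a dense set of \emph{regular pairs} $(H,J)$. For such a pair the contractible periodic orbits are non-degenerate, the simple $J$-spheres are regular, and the following hold.
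\begin{itemize}
\item[(R1)] Every Floer trajectory which is not stationary has index at least $1$.
\item[(R2)] No contractible periodic orbit meets a $J$-sphere with $c_1=0$.
\end{itemize}
Here and below, holomorphic spheres are non-constant. The complex $CF(H)$ is the $\Lambda$-vector space spanned by the contractible orbits. In the differential, and in every other count, a solution $u$ has weight $T^{\ar(u)}$. The \emph{level} of a chain is
\[
\ell\Bigl(\sum\xi_xx\Bigr)=\max_x\bigl(\mathcal A_H(x)-\nu(\xi_x)\bigr).
\]

Piunikhin, Salamon and Schwarz define maps $\Phi_H:QH(M)\to HF(H)$ and $\Psi_H:HF(H)\to QH(M)$. The coefficient of $y$ in $\Phi_H(b)$ counts rigid solutions which have $K=0$ at the negative end, converge there to a point on a cycle representing $b$, and end at $y$. The number $\Psi_H(y)\cdot b$ is the same count with the two ends interchanged.

A \emph{datum} from a regular pair $(H,J)$ to a regular pair $(H',J')$ is a triple $D=(J_s,K,p)$, where $(K,J_s)$ equals these pairs at the two ends and $p\in M$. Set
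\[
\Theta_D(x)=\sum_uT^{\ar(u)}x' ,
\]
the sum being over the solutions $u$ from $x$ to any $x'$ with $\ind u=2n$ and $u(0,0)=p$.

\begin{thm}[\cite{HS,PSS}; see also {\cite[Chapter 12]{MS}}]\label{th:PSS}
The maps $\Phi_H$ and $\Psi_H$ are inverse isomorphisms, independent of the auxiliary choices. For a $C^\infty$-dense set of data $D$, called generic, $\Theta_D$ is a well-defined chain map, and
\[
\Psi_{H'}\circ\Theta_D\circ\Phi_H(a)=\pt*a .
\]
\end{thm}

The spectral invariant $c(a,H)$ is the infimum of the levels of the cycles representing $\Phi_H(a)$. It extends to all Hamiltonians by continuity, and by \cite{Oh05} it satisfies $c(a,0)=-\nu(a)$ and
\begin{gather}
c(a,H)-c(a,H')\leq\int_0^1\max_M(H_t-H'_t)\,dt,\label{eq:lip}\\
c(a*b,H)\leq c(a,H)-\nu(b).\label{eq:triangle}
\end{gather}
Here $\nu(b)$ is the least valuation of a coordinate of $b$ in a basis of $H_*(M;\F)$.

We now bring in the involution. Define the \emph{mirror images}
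\[
J^\sharp=-d\sigma\circ J\circ d\sigma,\qquad H^\sharp_t=-H_t\circ\sigma,\qquad u^\sharp(s,t)=\sigma(u(-s,t)).
\]
Since $V_{H^\sharp}=\sigma_*V_H$, the map $u$ solves \eqref{eq:floer} for $(K_{s,t},J_s)$ if and only if $u^\sharp$ solves it for $(K^\sharp_{-s,t},J^\sharp_{-s})$. The two solutions have the same index and energy, and $\int u^*\omega=\int(u^\sharp)^*\omega$. In particular, if $(H,J)$ is regular, so is $(H^\sharp,J^\sharp)$. The orbits of $H^\sharp$ are the loops $\sigma y$, where $y$ is an orbit of $H$. We cap $\sigma y$ by $\sigma\bar y$, so that $\mathcal A_{H^\sharp}(\sigma y)=-\mathcal A_H(y)$ and $\ar(u^\sharp)=\ar(u)$.

For a generic datum $D$ from $(H,J)$ to $(H^\sharp,J^\sharp)$, let $B_D$ be the bilinear form on $CF(H)$ for which $B_D(x,y)$ is the coefficient of $\sigma y$ in $\Theta_D(x)$.

\begin{lemma}\label{le:Q}
If the cycle $\xi$ represents $\Phi_H(a)$, then $B_D(\xi,\xi)=Q(a)$.
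\end{lemma}

\begin{proof}
Pair $CF(H^\sharp)$ with $CF(H)$ by $\langle\sigma x,y\rangle=\delta_{xy}$. The mirror image of a Floer trajectory from $x$ to $y$ is a trajectory from $\sigma y$ to $\sigma x$ of the same area. Hence the two differentials are transposes of one another, and the pairing descends to homology. In the same way, the mirror images of the solutions which define $\Phi_H(b)$ are the solutions which define $\Psi_{H^\sharp}(\,\cdot\,)\cdot\sigma_*b$, for the mirror choice of auxiliary data. Thus $\langle\eta,\Phi_H(b)\rangle=\Psi_{H^\sharp}(\eta)\cdot\sigma_*b$. By Theorem~\ref{th:PSS},
\[
B_D(\xi,\xi)=\langle\Theta_D\xi,\xi\rangle=(\pt*a)\cdot\sigma_*a=Q(a).\qedhere
\]
\end{proof}

\section{An action estimate}\label{se:action}

Fix a component $L$ of $X$, a point $p\in L$, and a regular pair $(H,J)$. Write $\mathcal A=\mathcal A_H$ and
\[
\mu=\int_0^1\min_LH_t\,dt .
\]
We will use data which are equal to their own mirror images.

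Let $\mathcal J_\sigma$ be the non-empty space of compatible almost complex structures that are fixed by $\sharp$, and let $J_0\in\mathcal J_\sigma$. Take a path $J_s$ with
\begin{equation}\label{eq:J}
J_s=J\ \mbox{ for }s\leq-3,\qquad J_s=J_0\ \mbox{ for }|s|\leq1,\qquad J_{-s}=J_s^\sharp .
\end{equation}
Given $0<\varepsilon<1$, choose a non-increasing function $\beta(s)$ which is $1$ for $s\leq-\varepsilon$ and $0$ near $s=0$. Let $P$ be a smooth function supported in $[-3,-2]\times S^1\times M$, with
\begin{equation}\label{eq:P}
\iint\max_M|\partial_sP|\,ds\,dt<\varepsilon .
\end{equation}
Define $K$ by
\begin{equation}\label{eq:K}
K_{s,t}=\beta(s)H_t+P_{s,t}\ \mbox{ for }s\leq0,\qquad K_{-s,t}=K_{s,t}^\sharp .
\end{equation}
Then $D=(J_s,K,p)$ is a datum from $(H,J)$ to $(H^\sharp,J^\sharp)$. It will not in general be generic.

If $u$ is a solution for $D$ from $x$ to $\sigma y$, then $u^\sharp$ is a solution for $D$ from $y$ to $\sigma x$. We call $u$ \emph{symmetric} if $u=u^\sharp$. We define the \emph{action} of $u$ to be
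\[
w(u)=\mathcal A(x)+\mathcal A(y)+\ar(u),
\]
so that \eqref{eq:energy} reads $E(u)=w(u)+\iint(\partial_sK)(u)$. Let $C$ be the maximum of $|dH_t|$ in the metric defined by $J_0$, and put
\[
\delta=\varepsilon\,(2+C^2/2).
\]

\begin{lemma}\label{le:action}
If $u$ is symmetric and $u(0,0)\in L$, then $w(u)\geq2\mu-\delta$.
\end{lemma}

\begin{proof}
The loop $u(0,\cdot)$ lies in $X$ and meets $L$, so it lies in $L$. Both $|\partial_su|^2$ and $(\partial_sK)(s,t,u(s,t))$ are even functions of $s$. Writing $E_-=E(u)/2$ for the energy of the left half of $u$, we obtain from \eqref{eq:energy} and \eqref{eq:P} that
\[
\frac{w(u)}2\geq E_-+\int_{-\varepsilon}^0|\beta'(s)|\int_0^1H_t(u(s,t))\,dt\,ds-\varepsilon .
\]
For $-\varepsilon\leq s\leq0$, the Cauchy-Schwarz inequality gives
\[
\int_0^1\bigl|H_t(u(s,t))-H_t(u(0,t))\bigr|\,dt\leq C\int_0^1\!\!\int_{-\varepsilon}^0|\partial_su|\leq C\sqrt{\varepsilon E_-}.
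\]
Since $\int|\beta'|=1$ and $\int_0^1H_t(u(0,t))\,dt\geq\mu$, we conclude that
\[
\frac{w(u)}2\geq\mu+E_--C\sqrt{\varepsilon E_-}-\varepsilon\geq\mu-\frac{\varepsilon C^2}4-\varepsilon .\qedhere
\]
\end{proof}

\section{Real spheres}\label{se:spheres}

Neither $J_0$ nor $p$ can be generic in the usual sense, since both are fixed by $\sigma$. The goal of this section is to show that they can still be chosen so that sphere bubbles do no harm. Transversality for real curves is familiar from the work of Welschinger \cite{We}; what we need in addition is a dimension count for chains of spheres starting at $p$.

We say that a subset of a manifold has \emph{dimension at most $d$} if it is covered by countably many smooth maps from manifolds of dimension at most $d$. For $d<0$ this means that it is empty.

Let $J_0\in\mathcal J_\sigma$. The \emph{conjugate} of a $J_0$-sphere $f:\C P^1\to M$ is the $J_0$-sphere $z\mapsto\sigma f(\bar z)$, which has the same Chern number. A simple sphere $f$ is \emph{real} if its image is $\sigma$-invariant. In that case $\sigma\circ f=f\circ\rho$ for a unique anti-holomorphic involution $\rho$ of $\C P^1$ \cite[\S2.5]{MS}. A marked point is \emph{real} if it lies on a real sphere and is fixed by $\rho$; its image then lies in $X$. Real spheres and real marked points will always be deformed as such. Modulo reparametrization, the expected dimension of the space of simple spheres with Chern number $c$ is
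\begin{equation}\label{eq:dims}
2(n-3+c)\ \mbox{ for non-real spheres},\qquad n-3+c\ \mbox{ for real spheres}.
\end{equation}
Each real marked point adds $1$ to this, and each other marked point adds $2$.

\begin{lemma}\label{le:univ}
Consider tuples $(f_1,\dots,f_r,J_0)$, where $J_0\in\mathcal J_\sigma$ and the $f_i$ are simple $J_0$-spheres, no two of which have equal or conjugate images. Suppose that each $f_i$ carries distinct marked points, no two of which are exchanged by $\rho$ when $f_i$ is real. This universal moduli space is cut out transversally. Evaluation at the marked points, with target $X$ at the real ones and target $M$ at the others, is a submersion.
\end{lemma}

\begin{proof}
Adjoin the conjugates of the non-real $f_i$ and of all the non-real marked points. We obtain a $\sigma$-invariant collection of simple spheres with distinct images and distinct marked points. Let $Y$ range over all first order variations of $J_0$ among compatible structures. The linear map
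\[
(\xi,Y)\mapsto\Bigl(D_f\xi+\tfrac12Y\circ df\circ j,\ \mbox{the values of $\xi$ at the marked points}\Bigr)
\]
for this collection is surjective \cite[\S\S3.2, 3.4, 6.3]{MS}. It commutes with the involutions induced by $\sigma$. By averaging, it is also surjective on the invariant parts, and this is the assertion.
\end{proof}

Let $R_\kappa$ be the set of points $q\in M$ for which $p$ and $q$ lie on a non-empty connected union of $J_0$-spheres of total Chern number at most $\kappa$.

\begin{prop}\label{pr:spheres}
There is a $J_0\in\mathcal J_\sigma$ with the following properties.
\begin{enumerate}
\item Every $J_0$-sphere has $c_1\geq0$, and the union of those with $c_1=0$ has dimension at most $2n-4$.
\item Every $J_0$-sphere through $p$ has $c_1\geq2$.
\item For $\kappa\geq2$, the set $R_\kappa$ has dimension at most $2\kappa-2$.
\item For $\kappa\geq2$, the subset $R_\kappa\cap(X\setminus L)$ of $X$ has dimension at most $2\kappa-2-n$.
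\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{le:univ} and the Sard-Smale theorem, we may choose $J_0$ so that each of the countably many spaces considered below is a manifold of the expected dimension. Every sphere covers a simple one, so it is enough to consider simple spheres.

By \eqref{eq:dims}, the Chern number $c$ of a simple sphere satisfies $c\geq3-n$. Hence $c\geq0$ by semipositivity. Spheres with $c=0$ exist only if $n\geq3$. The non-real ones sweep out a set of dimension at most $2n-4$, and the real ones a set of dimension at most $n-1\leq2n-4$. This proves (1).

The space of simple spheres with one marked point mapping to $p$ has dimension $2c-4$ for non-real spheres. For real spheres it has dimension $c-2$ or $c-1-n$, according as the marked point is real or not. This proves (2).

Now let $q\in R_\kappa$, with $q\neq p$. There are simple spheres $f_1,\dots,f_r$ with marked points $z_i^\pm$ and Chern numbers $c_i$, where $\sum c_i\leq\kappa$, such that
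\[
f_1(z_1^-)=p,\qquad f_i(z_i^-)=f_{i-1}(z_{i-1}^+)\ \ (i>1),\qquad f_r(z_r^+)\in\{q,\sigma q\}.
\]
Choose such a chain with $r$ minimal. If two of the spheres had the same image, we could shorten the chain. If $f_i$ and $f_j$ had conjugate images, with $i<j$, we could conjugate $f_j,\dots,f_r$ and then shorten it. If $z_i^+=z_i^-$, we could delete $f_i$. If $f_i$ were real and $z_i^+=\rho z_i^-$, we could delete $f_i$ and conjugate the spheres after it. Hence Lemma~\ref{le:univ} applies to the chain.

Call the index $i$ \emph{tight} if $z_i^-$ is real and either $i=1$ or $z_{i-1}^+$ is real. The condition imposed on $f_i(z_i^-)$ has codimension $n$ if $i$ is tight, and $2n$ otherwise. The space of chains of a given type has dimension $\sum d_i$, where $d_i$ is the dimension of the space of spheres $(f_i,z_i^-,z_i^+)$ minus this codimension. From \eqref{eq:dims} we find
\[
\begin{array}{ll}
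d_i=2c_i-2 & \mbox{if $f_i$ is not real},\\
d_i\leq c_i+1-n\leq2c_i-2 & \mbox{if $f_i$ is real and $i$ is not tight},\\
d_i\leq c_i & \mbox{if $i$ is tight}.
\end{array}
\]
In the second line we used $c_i\geq3-n$. Since $c_i\geq0$ and $c_1\geq2$, in all cases
\begin{equation}\label{eq:steps}
d_1\leq2c_1-2\quad\mbox{and}\quad d_i\leq2c_i .
\end{equation}
Therefore $\sum d_i\leq2\kappa-2$. The set $R_\kappa$ is covered by $p$, the end points of these chains, and their conjugates. This proves (3).

Suppose finally that $q\in X\setminus L$. If $z_r^+$ is not real, then the condition $f_r(z_r^+)\in X$ has codimension $n$, and we obtain the bound in (4). Suppose that $z_r^+$ is real. If all indices were tight, then all marked points would be real. The fixed circle of each $\rho$ is connected and maps into $X$, so $q$ would lie in $L$. Hence there is a last index $i$ which is not tight, and for this index $z_i^+$ is real. Then
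\[
d_i\leq(n-3+c_i)+3-2n=c_i-n .
\]
This improves the $i$th inequality in \eqref{eq:steps} by at least $n$, and (4) follows.
\end{proof}

We fix this $J_0$. Note that it does not depend on $\varepsilon$.

\begin{cor}\label{co:path}
The path \eqref{eq:J} can be chosen so that every $J_s$-sphere has $c_1\geq0$, and so that the set
\[
Z=\{(s,q)\in\R\times M\ |\ q\mbox{ lies on a $J_s$-sphere with }c_1=0\}
\]
has dimension at most $2n-3$.
\end{cor}

\begin{proof}
For $s\leq-3$ this follows from the regularity of $J$, and for $|s|\leq1$ from Proposition~\ref{pr:spheres}. On the interval $(-3,-1)$ the path is unconstrained, and we choose it generically. The simple spheres with Chern number $c$ then form a manifold of dimension $2(n-3+c)+1$. If it is not empty, then $c\geq3-n$, and so $c\geq0$. For $c=0$ these spheres sweep out a set of dimension at most $2n-3$. The case $s\geq1$ follows by symmetry.
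\end{proof}

\section{Cancellation in $\Zt$}\label{se:cancel}

We now show that the solutions of small action are regular and finite in number, and that they cancel in pairs. The only remaining choice is that of the perturbation $P$. Transversality to a set of bounded dimension will mean transversality to each of the maps which cover it.

\begin{lemma}\label{le:trans}
There is a function $P$ satisfying \eqref{eq:P} for which the following hold.
\begin{enumerate}
\item Every non-symmetric solution $v$ is regular. The map $v\mapsto v(0,0)$ is transverse to $p$ and to each $R_\kappa$. The map
\[
(v,s,t)\mapsto\bigl(v(0,0),(s,v(s,t))\bigr),\qquad(s,t)\neq(0,0),
\]
is transverse to $\{p\}\times Z$.
\item The symmetric solutions of index $m$ form a manifold of dimension $m/2$. On it, the map $v\mapsto v(0,0)\in X$ is transverse to each $R_\kappa\cap(X\setminus L)$.
\end{enumerate}
\end{lemma}

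\begin{proof}
Let $P$ vary in one of the usual Banach spaces of smooth functions with the prescribed support. By the Sard-Smale theorem, it suffices to show that the universal moduli spaces are cut out transversally and that the evaluation maps on them are submersions.

Let $v$ be non-symmetric. Since $v$ and $v^\sharp$ solve the same equation, unique continuation \cite{FHS} gives a non-empty open set $U\subset(-3,-2)\times S^1$ on which $v\neq v^\sharp$. Fix two points $z_1,z_2$ of the cylinder, and restrict the universal linearized operator to vector fields which vanish at both. Its image is closed and of finite codimension. Let $\eta$ annihilate the image. Away from $z_1$ and $z_2$, the section $\eta$ is a smooth solution of the adjoint equation.

Take $z=(s,t)\in U\setminus\{z_1,z_2\}$ and a variation $\dot P$ supported near $(z,v(z))$. The mirror image of $\dot P$ is supported near $((-s,t),\sigma v(z))$. This point is not on the graph of $v$, because $v(z)\neq v^\sharp(z)$. Thus the mirror image does not affect the equation along $v$. The vector $V_{\dot P}(v(z))$ is arbitrary, so $\eta(z)=0$. By unique continuation, $\eta=0$. Hence the restricted operator is onto. It follows that the universal space is regular and that evaluation at $z_1$ and $z_2$ is a submersion. This proves (1).

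A symmetric solution is determined by its restriction to $(-\infty,0]\times S^1$, which has boundary on $X$. On this half-cylinder $P$ is unconstrained. The same argument shows that the universal space is regular and that evaluation at $(0,0)$ is a submersion to $X$. To find the dimension, split the linearized operator of $v$ into its invariant and anti-invariant parts. These are the operators on the half-cylinder with boundary conditions $TX$ and $J_0TX$. The totally real conditions $e^{\theta J_0}TX$ join the two, so each part has index $\frac12\ind v$. This proves (2).
\end{proof}

Fix such a $P$, and hence the datum $D$. Fix also a number $w_0<2\mu-\delta$. For any datum $D'=(J'_s,K',p')$ with the same ends as $D$, let $\M_{D'}(x,y)$ be the set of solutions $u$ for $D'$ from $x$ to $\sigma y$ such that
\[
\ind u=2n,\qquad u(0,0)=p',\qquad w(u)\leq w_0 .
\]

\begin{prop}\label{pr:compact}
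The set $\M_D(x,y)$ is finite and contains no symmetric solution. For every $D'$ sufficiently close to $D$, there is an area-preserving bijection $\M_{D'}(x,y)\cong\M_D(x,y)$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:action}, no element of $\M_D(x,y)$ is symmetric. By Lemma~\ref{le:trans}, each element is therefore a regular solution of the constrained problem, which has index zero. By the implicit function theorem, it is enough to prove the following: if $D_j\to D$ and $u_j\in\M_{D_j}(x,y)$, then a subsequence of $u_j$ converges without breaking or bubbling.

The energies $E(u_j)$ are bounded by \eqref{eq:energy}. By Gromov-Floer compactness \cite{HS}, a subsequence converges to a configuration made of a solution $v$ for $D$, Floer trajectories at the two ends, and trees of sphere bubbles. We have
\begin{equation}\label{eq:index}
2n=\ind v+\sum\ind(\mbox{trajectories})+2\sum c_1(\mbox{spheres}).
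\end{equation}
The terms in both sums are non-negative, by (R1) and Corollary~\ref{co:path}. The limit of $w(u_j)$ is the sum of $w(v)$ and the energies of the other pieces, so $w(v)\leq w_0$.

If no bubble tree is attached at $(0,0)$, then $v(0,0)=p$. If there is such a tree, of total Chern number $\kappa$, then it consists of $J_0$-spheres and contains both $p$ and $v(0,0)$. In that case Proposition~\ref{pr:spheres} and \eqref{eq:index} give
\begin{equation}\label{eq:tree}
\kappa\geq2,\qquad v(0,0)\in R_\kappa,\qquad\ind v\leq2n-2\kappa .
\end{equation}

Suppose first that $v$ is symmetric. Then $v(0,0)\in X\setminus L$ by Lemma~\ref{le:action}. So there is a tree at $(0,0)$, and \eqref{eq:tree} holds. The solution $v$ lies in a manifold of dimension at most $n-\kappa$, which forces $\kappa\leq n$. After imposing the condition $v(0,0)\in R_\kappa\cap(X\setminus L)$, we are left with a space of dimension at most
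\[
(n-\kappa)+(2\kappa-2-n)-n=\kappa-2-n<0 .
\]
This is impossible, so $v$ is not symmetric.

If there were a tree at $(0,0)$, then by \eqref{eq:tree} the solution $v$ would belong to a space of dimension at most
\[
(2n-2\kappa)+(2\kappa-2)-2n<0 .
\]
Hence there is none, and $v(0,0)=p$. Transversality now gives $\ind v\geq2n$. By \eqref{eq:index} we have $\ind v=2n$, all the trajectories are stationary, and all the spheres have $c_1=0$. No such sphere is attached to a stationary trajectory, by (R2). If one were attached to $v$ at $(s,t)$, then $(v,s,t)$ would lie in the preimage of $\{p\}\times Z$. Since $Z$ has codimension at least $4$, that preimage has dimension at most $2n+2-2n-4<0$. Thus there are no bubbles, and the subsequence converges to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
By \eqref{eq:lip}, both sides of the inequality are continuous in $H$ for the $C^0$ norm. So we may assume that $H$ belongs to a regular pair, and make the choices above. Take a generic datum $D'$ so close to $D$ that Proposition~\ref{pr:compact} applies to each of the finitely many pairs $(x,y)$. Write
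\[
B_{D'}=B_0+B_1,
\]
where $B_0$ counts the solutions with $w\leq w_0$ and $B_1$ counts the others. Then
\[
B_0(x,y)=\sum_{u\in\M_D(x,y)}T^{\ar(u)},\qquad
\nu(B_1(x,y))\geq w_0-\mathcal A(x)-\mathcal A(y).
\]

The map $u\mapsto u^\sharp$ is an area-preserving bijection from $\M_D(x,y)$ to $\M_D(y,x)$, so $B_0(x,y)=B_0(y,x)$. On $\M_D(x,x)$ it is an involution without fixed points, so $B_0(x,x)=0$. As $\F$ has characteristic two, it follows that
\[
B_0(\xi,\xi)=0\quad\mbox{for every }\xi\in CF(H).
\]

Now let $\xi=\sum\xi_xx$ be any cycle representing $\Phi_H(a)$. By Lemma~\ref{le:Q}, $Q(a)=B_1(\xi,\xi)$. Since $\nu(\xi_x)\geq\mathcal A(x)-\ell(\xi)$ for all $x$, we get
\[
\nu(Q(a))\geq w_0-2\ell(\xi).
\]
Therefore $c(a,H)\geq\frac12w_0-\frac12\nu(Q(a))$. Let $w_0$ tend to $2\mu-\delta$, and then let $\varepsilon$ tend to $0$. The constant $C$ does not depend on $\varepsilon$, so $\delta\to0$, and we obtain the stated inequality. For the last assertion, apply it to $NH$, divide by $N$, and let $N\to\infty$.
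\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:heavy}]
Apply Theorem~\ref{th:general} to $a=[M]$, for which $Q(a)=1$.
\end{proof}

\section{Superheavy real loci}\label{se:super}

To pass from lower bounds to upper bounds, we use Poincar\'e duality for spectral invariants \cite{EP03,Us}. For $H\in C^\infty(M)$ it states that
\begin{equation}\label{eq:duality}
c(a,H)=-\inf\{c(b,-H)\ |\ a\cdot b\mbox{ has non-zero constant term}\}.
\end{equation}
The next lemma is due to Entov and Polterovich \cite{EP03,EP09}. We recall the proof, since our conventions for $QH(M)$ differ slightly from theirs.

\begin{lemma}\label{le:field}
If $e*QH(M)$ is a field, then every $e$-heavy set is $e$-superheavy.
\end{lemma}

\begin{proof}
The field $e*QH(M)$ is a finite extension of the complete valued field $\Lambda$. The norm given by $\nu$ is therefore equivalent to its absolute value. So there is a constant $C'$ such that $\nu(b')+\nu(b'^{-1})\geq-C'$ for all its non-zero elements $b'$.

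Suppose that $e\cdot b$ has non-zero constant term, and put $b'=e*b$. Since $b'\cdot[M]=e\cdot b$, we have $\nu(b')\leq0$, and hence $\nu(b'^{-1})\geq-C'$. As $e=b*b'^{-1}$, inequality \eqref{eq:triangle} gives $c(e,-H)\leq c(b,-H)+C'$. By \eqref{eq:duality}, $c(e,H)\leq-c(e,-H)+C'$. If $Y$ is $e$-heavy, we conclude that $\zeta_e(H)\leq-\zeta_e(-H)\leq\max_YH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:super}]
By Theorem~\ref{th:general} and Lemma~\ref{le:field}, every component of $X$ is both $e$-heavy and $e$-superheavy. If $L$ and $L'$ were different components, a function $H$ equal to $0$ on $L$ and to $1$ on $L'$ would satisfy $1\leq\zeta_e(H)\leq0$. So $X$ is connected.

The automorphism $\sigma_*$ is an involution which preserves the pairing and the class $\pt$. Hence $(a*\sigma_*b)\cdot\pt=(b*\sigma_*a)\cdot\pt$, and in characteristic two this gives $Q(a+b)=Q(a)+Q(b)$. If $QH(M)$ is a product of fields with units $e_1,\dots,e_r$, then
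\[
\sum Q(e_i)=Q([M])=1,
\]
so some $Q(e_i)$ is not zero.
\end{proof}

The function $Q$ depends only on the action of $\sigma$ on homology, which yields the following.

\begin{cor}
Suppose that $QH(M)$ is a product of fields. If two anti-symplectic involutions have non-empty real loci and induce the same map on $H_*(M;\F)$, then their real loci intersect.
\end{cor}

\begin{proof}
By Theorems~\ref{th:general} and \ref{th:super}, there is one idempotent for which both loci are heavy and superheavy.
\end{proof}

\begin{Eg}
The hypothesis $Q(e)\neq0$ cannot be dropped from Theorem~\ref{th:super}. Let $M$ be a smooth real cubic surface whose real locus is $\R P^2\sqcup S^2$. Normalize $\omega$ so that lines have area $1$, and let $h$ be the hyperplane class. The well-known relations in the integral quantum homology of $M$ are
\[
h*h=3\pt+9Th+108T^2[M],\qquad(h+6T)^3=27T(h+6T)^2,
\]
together with $h*\alpha=-6T\alpha$ for the classes $\alpha\in H_2(M)$ orthogonal to $h$. Thus $e=(h+6T)^2/(27T)^2$ is an idempotent of rank one. It is defined over $\Z[1/3]$, so it gives a field summand in characteristic two. It is fixed by $\sigma_*$. The coefficient of $[M]$ in $e$ is $144/729$, which is even. Hence $Q(e)=0$, as the disconnectedness of the real locus requires.
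\end{Eg}

\begin{proof}[Proof of Theorem~\ref{th:notsuper}]
Let $M\subset\C P^3$ be the surface $z_0^4+z_1^4+z_2^4+z_3^4=0$, with the Fubini-Study form. The maps
\[
\sigma_\pm[z_0:z_1:z_2:z_3]=[\pm i\bar z_0:\bar z_1:\bar z_2:\bar z_3]
\]
are anti-symplectic involutions of $M$. Their real loci are the spheres
\[
X_\pm=\bigl\{[e^{\pm i\pi/4}:r_1:r_2:r_3]\ \big|\ r_j\in\R,\ r_1^4+r_2^4+r_3^4=1\bigr\},
\]
which are disjoint. Since $n=2$ and $c_1=0$, a generic almost complex structure has no holomorphic spheres. So the quantum product is the intersection product, and $[M]$ is the only non-zero idempotent. By Theorem~\ref{th:heavy}, $X_-$ is heavy. As $X_+$ does not meet it, $X_+$ is not superheavy.
\end{proof}

\section{An application to Hofer geometry}\label{se:hofer}

The universal cover $\widetilde{\mathrm{Ham}}(M)$ of the Hamiltonian diffeomorphism group carries the Hofer pseudo-metric and the smaller spectral pseudo-metric \cite{Oh05}. For the time-one flow of a function $H$, the spectral distance to the identity is $c([M],H)+c([M],-H)$, and the Hofer distance is at most $\max H-\min H$. By a standard argument, disjoint heavy sets produce flats for both metrics.

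\begin{cor}
Let $L_1,\dots,L_r$ be pairwise disjoint submanifolds of $M$, each of which is a component of the real locus of some anti-symplectic involution. Then the space $\R^r/\R(1,\dots,1)$, with the norm $\max v_i-\min v_i$, embeds isometrically in $\widetilde{\mathrm{Ham}}(M)$ for both pseudo-metrics.
\end{cor}

\begin{proof}
For $i<r$, choose functions $G_i:M\to[0,1]$ with disjoint supports which miss $L_r$, such that $G_i=1$ on $L_i$. Put $G_r=1-\sum_{i<r}G_i$ and $H_v=\sum v_iG_i$. The functions $H_v$ Poisson commute, so their time-one flows define a homomorphism on $\R^r/\R(1,\dots,1)$. The function $H_v$ equals $v_i$ on $L_i$ and takes its values between $\min v_i$ and $\max v_i$. By Theorem~\ref{th:heavy},
\[
c([M],H_v)+c([M],-H_v)\geq\max v_i-\min v_i=\max H_v-\min H_v .
\]
Both distances to the identity are therefore equal to $\max v_i-\min v_i$.
\end{proof}

For instance, if the real locus of a smooth real projective threefold has $r$ components, then the corollary gives a flat of dimension $r-1$, for every K\"ahler form which is reversed by complex conjugation.

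\begin{thebibliography}{99}

\bibitem{BSWX} S.~Bai, E.~Shelukhin, Y.~Wang and G.~Xu, \emph{A proof of the Arnold-Givental conjecture}, arXiv:2608.27242.

\bibitem{BX} S.~Bai and G.~Xu, \emph{Integral Hamiltonian Floer theory: Foundations}, arXiv:2606.15847.

\bibitem{BC} P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009).

\bibitem{BGH} D.~Biss, V.~Guillemin and T.~Holm, \emph{The mod 2 cohomology of fixed point sets of anti-symplectic involutions}, Adv. Math. \textbf{185} (2004).

\bibitem{Du} J.~J.~Duistermaat, \emph{Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution}, Trans. Amer. Math. Soc. \textbf{275} (1983).

\bibitem{EP03} M.~Entov and L.~Polterovich, \emph{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003).

\bibitem{EP09} M.~Entov and L.~Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. \textbf{145} (2009).

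\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995).

\bibitem{Fr} U.~Frauenfelder, \emph{The Arnold-Givental conjecture and moment Floer homology}, Int. Math. Res. Not. (2004).

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Antisymplectic involution and Floer cohomology}, Geom. Topol. \textbf{21} (2017).

\bibitem{HS} H.~Hofer and D.~Salamon, \emph{Floer homology and Novikov rings}, in The Floer Memorial Volume, Progr. Math. 133, Birkh\"auser, 1995.

\bibitem{LZ} R.~Leclercq and F.~Zapolsky, \emph{Spectral invariants for monotone Lagrangians}, J. Topol. Anal. \textbf{10} (2018).

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, second edition, Amer. Math. Soc., 2012.

\bibitem{Oh95} Y.-G.~Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks, III: Arnold-Givental conjecture}, in The Floer Memorial Volume, Progr. Math. 133, Birkh\"auser, 1995.

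\bibitem{Oh05} Y.-G.~Oh, \emph{Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, in The Breadth of Symplectic and Poisson Geometry, Progr. Math. 232, Birkh\"auser, 2005.

\bibitem{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \emph{Symplectic Floer-Donaldson theory and quantum cohomology}, in Contact and Symplectic Geometry, Cambridge Univ. Press, 1996.

\bibitem{Us} M.~Usher, \emph{Duality in filtered Floer-Novikov complexes}, J. Topol. Anal. \textbf{2} (2010).

\bibitem{We} J.-Y.~Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. \textbf{162} (2005).

\bibitem{Wu} W.~Wu, \emph{On an exotic Lagrangian torus in $\C P^2$}, Compos. Math. \textbf{151} (2015).

\end{thebibliography}

\end{document}
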